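\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\DeclareMathOperator{\arccosh}{arccosh}
\numberwithin{equation}{section}

\title[The exact shape of the largest representation of $S_N$]{On the exact shape of the largest irreducible representation of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for all large $N$, every Young diagram indexing an irreducible representation of $S_N$ of maximal dimension is exactly the set of lattice points under a convex curve. We also give a deterministic algorithm that finds these diagrams in time $\exp(O(\log^5N))$. These are exact, rather than asymptotic, results on questions raised by Bivins--Metropolis--Stein--Wells in 1954 and Baer--Brock in 1968. Along the way we prove a conjecture of Duzhin and Smirnov-Maltsev.
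\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a partition $\lambda$ of $N$, let $\dim\lambda$ be the dimension of the corresponding irreducible representation of the symmetric group $S_N$. Set
\[
d_N=\max_{|\lambda|=N}\dim\lambda,
\]
and call $\lambda$ a \emph{maximizer} if it attains this maximum. Bivins--Metropolis--Stein--Wells \cite{BMSW} asked for the value of $d_N$, and Baer--Brock \cite{BB} asked for the shape of a maximizer. See \cite{PS} for the history.

Both questions have asymptotic answers. By the work of Logan--Shepp \cite{LS} and Vershik--Kerov \cite{VK}, maximizers rescaled by $\sqrt N$ converge to a limit shape. Aggarwal--Elboim \cite{AE} recently proved that $d_N=\sqrt{N!}\,e^{-(\mathfrak d+o(1))\sqrt N}$ for a constant $\mathfrak d>0$. Such results do not distinguish a maximizer from a diagram obtained by moving some of its cells. Exact information has come from exhaustive searches, which reached $N=75$ in \cite{McK}, $N=130$ in \cite{VP}, and now $N=153$ (see \cite{PS}). They must contend with $e^{\Theta(\sqrt N)}$ candidates. For larger $N$ there are heuristic searches \cite{DS}, which do not certify their output.

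Our main result describes maximizers at the scale of a single cell. We identify $\lambda$ with the set of points $(i,j)\in\mathbb Z_{\ge1}^2$ such that $j\le\lambda_i$.

\begin{thm}\label{thm:convex}
There is $N_0$ such that, for every maximizer $\lambda$ of size $N\ge N_0$, the convex hull of $\mathbb Z_{\ge1}^2\setminus\lambda$ contains no point of $\lambda$. Equivalently, there is a convex function $\gamma$ such that
\[
\lambda_i=\lceil\gamma(i)\rceil\qquad\text{for all }i\ge1.
\]
\end{thm}

Partitions with this property are called \emph{concave} in \cite{SP}. They correspond to the integrally closed monomial ideals of finite colength in two variables.

Theorem~\ref{thm:convex} is an exact crystallization theorem. The points $\lambda_i-i$ form a discrete log gas, and maximizers are its ground states. Aggarwal--Elboim point out that crystallization results have not been developed for such gases. They also suggest that the penalty on short hooks may push a maximizer away from being a rounding of the limit shape \cite[Section 2.5]{AE}. Theorem~\ref{thm:convex} shows that a maximizer is nevertheless a rounding of a convex curve, with no exceptional cells. In particular, its boundary is a digital straight line in most windows of length $o(N^{1/6})$; see Corollary~\ref{cor:balanced}.

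The closest earlier results are those of Hubbard \cite{Hu} and Pokrovsky--Uimin \cite{PU}. They found that digital straight lines are ground states of homogeneous lattice gases with convex repulsion. For partitions, Han--Xiong \cite{HX} predicted on heuristic grounds that particles are isolated at zero temperature wherever their density is below $1/2$. In our problem the density runs through all of $[0,1]$, and the total size is prescribed.

Our second result determines $d_N$ and the maximizers exactly.

\begin{thm}\label{thm:alg}
There is a deterministic algorithm which, given $N\ge2$, outputs $d_N$ and all maximizers of size $N$ using $\exp(O(\log^5N))$ bit operations.
\end{thm}

For repulsive particles on a line with only their number prescribed, Emmerich \cite{Em} reduced energy minimization to a minimum cut problem. Prescribing $|\lambda|$ amounts to prescribing the size of one side of the cut, so that method does not apply here.

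The proof of Theorem~\ref{thm:convex} yields two more results. The first compares consecutive values of $d_N$.

\begin{thm}\label{thm:ratio}
There is a constant $C$ such that $d_{N+1}/d_N=\sqrt N+O((\log N)^C)$.
\end{thm}

The second was conjectured by Duzhin and Smirnov-Maltsev \cite{DS}. They showed that, for a maximizer, its second conclusion implies its first. We write $\lambda'$ for the conjugate of $\lambda$.

\begin{thm}\label{thm:sym}
Let $\lambda$ be a maximizer of any size. Then all cells of $\lambda\setminus\lambda'$ lie on one side of the main diagonal, and no two of them share a row or a column.
\end{thm}

We do not know whether one can take $N_0=1$ in Theorem~\ref{thm:convex}, or whether Theorem~\ref{thm:alg} holds with a polynomial running time. The constants in our proofs are far too large for practical use. The proofs are outlined in Section~\ref{sec:outline}, and they do not rely on the results of \cite{AE}.

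\section{Preliminaries}

\subsection{Particles and paths}

The \emph{particles} of $\lambda$ are the integers $\lambda_i-i$ for $i\ge1$. The other integers are \emph{holes}. Let $\eta$ be the indicator function of the particles, and put
\[
h(x)=h_\lambda(x):=\sum_{y\ge x}\eta(y),\qquad g_q(x):=h(x)-h(x+q).
\]
Thus $g_q(x)$ counts the particles in $[x,x+q)$. We extend $h$ to $\mathbb R$ by linear interpolation. We have
\[
h_\emptyset(x)=\max(-x,0),\qquad |\lambda|=\sum_x(h_\lambda-h_\emptyset)(x),\qquad h_{\lambda'}(x)=h_\lambda(-x)-x.
\]
The cells of $\lambda$ correspond to the pairs consisting of a hole $x$ and a particle $y>x$, and the hook length of such a cell is $y-x$. The hook length formula therefore reads
\begin{equation}\label{eq:F}
\dim\lambda=|\lambda|!\,e^{-F(\lambda)},\qquad F(\lambda):=\sum_{x<y}(1-\eta(x))\,\eta(y)\log(y-x).
\end{equation}
We write $m(n):=\min_{|\lambda|=n}F(\lambda)$.

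A \emph{path} is a function $x\mapsto h_\lambda(x+q)+p$ with $p,q\in\mathbb Z$. It determines $\lambda$, and we assign to it the size $|\lambda|$ and the energy $F(\lambda)$. If a path is changed at finitely many integers, keeping all its steps in $\{0,-1\}$, then the result is again a path. Its size changes by the sum of the changes.

\subsection{Exchanges}

For $|r|>1$ let $J(r):=-\log(1-r^{-2})=\sum_{k\ge1}r^{-2k}/k$. For $d\ge2$ and $\ell\ge0$,
\begin{equation}\label{eq:J}
d^{-2}\le J(d)\le2d^{-2},\qquad J(d)-J(d+\ell)\ge d^{-2}-(d+\ell)^{-2}.
\end{equation}
For functions $a,b$ on $\mathbb Z$ whose supports are at distance at least $2$, write
\[
\langle a,b\rangle:=\sum_{x,y}J(x-y)a(x)b(y).
\]

Let $h_1,h_2$ be paths and $D=h_1-h_2$. A \emph{run} is a maximal interval of integers on which $D\ne0$. The sign of $D$ is constant on each run. A finite set $X$ is \emph{admissible} if it is a union of runs. In that case $h_1-D\mathbf 1_X$ and $h_2+D\mathbf 1_X$ are paths, obtained by exchanging $h_1$ and $h_2$ over $X$. The next identity is a quantitative form of the log-supermodularity of $\dim\lambda/|\lambda|!$ proved by Bj\"orner \cite{Bj}.

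\begin{lem}\label{lem:exchange}
For every admissible $X$,
\[
\Delta(X):=F(h_1-D\mathbf 1_X)+F(h_2+D\mathbf 1_X)-F(h_1)-F(h_2)=\langle D\mathbf 1_X,D\mathbf 1_{X^c}\rangle.
\]
\end{lem}

\begin{proof}
Write $\nabla a(x)=a(x)-a(x+1)$. The functions $\alpha=\nabla(D\mathbf 1_X)$ and $\beta=\nabla(D\mathbf 1_{X^c})$ have finite support. With $\eta=\nabla h_2$, the four particle configurations are $\eta+\beta$, $\eta+\alpha$, $\eta+\alpha+\beta$ and $\eta$. Since \eqref{eq:F} is quadratic in $\eta$,
\[
\Delta(X)=\sum_{x\ne y}\alpha(x)\beta(y)\log|x-y|.
\]
Sum by parts in $x$ and then in $y$, using $2\log|r|-\log|r-1|-\log|r+1|=J(r)$. There are no boundary terms, because $D$ is bounded and the kernel is $O(1/|y|)$ after the first step.
\end{proof}

If $h_1$ and $h_2$ both come from maximizers of size $N$, then
\begin{equation}\label{eq:lower}
\Delta(X)\ge m(N+w)+m(N-w)-2m(N),\qquad w=\sum_{x\in X}D(x).
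\end{equation}
We will mostly take $h_1=h$ and $h_2=h(\cdot+q)+p$, so that $D=g_q-p$. Comparing a minimizer with its translates is a classical idea from Aubry--Mather theory; see \cite{AL,CL}.

\subsection{A criterion for convexity}

For integers $1\le p<q$, a \emph{$(q,p)$-inversion} is a pair $x<y$ with $g_q(x)<p<g_q(y)$. Criteria of the following kind are familiar in digital geometry \cite{BLPR}.

\begin{lem}\label{lem:criterion}
If $\lambda$ has no inversions, then it satisfies the conclusion of Theorem~\ref{thm:convex}.
\end{lem}

\begin{proof}
Let $\varphi$ be the greatest convex minorant of $h$. Since $\varphi\ge h_\emptyset$, the function $u=h-\varphi$ has compact support. Suppose $u(z)\ge1$ at an integer $z$. Let $a<z<b$ be the nearest integer zeros of $u$, so that $\varphi$ is affine on $[a,b]$. Put $q=z-a$ and $z'=a+b-z\in(a,b)$. Then
\[
g_q(z')-g_q(a)=u(z)+u(z')>1,
\]
so $(a,z')$ is an inversion, a contradiction. Hence $h=\lceil\varphi\rceil$ on $\mathbb Z$. A point $(i,j)\in\mathbb Z^2_{\ge1}$ lies outside $\lambda$ exactly when $i-1\ge h(j-i)$. This is now equivalent to the convex condition $i-1\ge\varphi(j-i)$.
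\end{proof}

\subsection{The limit shape}

For $R>0$ let $\rho_R(s)=\pi^{-1}\arccos(s/R)$ on $[-R,R]$, extended by $1$ on the left and by $0$ on the right. Put $\omega_R(s)=\int_s^\infty\rho_R$. Then $\int(\omega_R-h_\emptyset)=R^2/4$ and $|\omega_R-\omega_{R'}|\le|R-R'|$. For $R=2\sqrt N$, the curve $s+2\omega_R(s)$ is the limit shape of \cite{LS,VK} at size $N$. With $t=\log(R/2)$, define
\[
V(s):=s\log|s|-s-ts-\int\big(\rho_R(s')-\mathbf 1_{s'<0}\big)\log|s-s'|\,ds'.
\]
The function $V$ is odd, and $V'+t$ is the logarithmic potential of the arcsine density $-\rho_R'$. Therefore
\begin{equation}\label{eq:V}
V=0\ \text{ on }[-R,R],\qquad V'(s)=\arccosh(|s|/R)\ \text{ for }|s|>R.
\end{equation}

\subsection{Proof outline}\label{sec:outline}

If $\lambda$ has an inversion, then its path crosses one of its translates more than once. In Section~\ref{sec:convex} we find a family of exchanges which undo such crossings and lower the energy on average. These exchanges change the size, so this is not yet a contradiction. We must show that restoring the size costs less than was gained.

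In Section~\ref{sec:size} we bound this cost by $N^{-1/2}(\log N)^C$ per cell. Near the diagonal, a maximizer looks like a staircase with defects about $N^{1/4}$ apart. Moving a defect by one step in either direction changes the size by one, and the two energy changes nearly cancel. To make this precise we need two facts. Section~\ref{sec:reflect} shows that the defects on each side of the diagonal are all of the same type. Section~\ref{sec:rigid} shows that a maximizer is within $(\log N)^C$ of the limit shape.

The algorithm, given in Section~\ref{sec:alg}, uses only Lemma~\ref{lem:exchange}. Up to an error $N^{-C}$, the left part of a path influences the right part through $O(\log^3N)$ bits, so dynamic programming finds the optimum to this accuracy. Distinct hook products could be far closer than that. We therefore show that the near-optimal paths are few enough to be listed and compared exactly.

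\subsection{Constants}

The letters $C$ and $c$ stand for positive absolute constants that may differ from line to line. Constants in $O(\cdot)$ are also absolute. From Section~\ref{sec:rigid} on, $N$ and $R$ are assumed to be sufficiently large.

\section{Reflections}\label{sec:reflect}

The proof of the next lemma is a discrete version of polarization \cite{BT}.

\begin{lem}\label{lem:polar}
Every maximizer satisfies $g_2(x)\le1$ for $x\ge0$ and $g_2(x)\ge1$ for $x\le-2$.
\end{lem}

\begin{proof}
Fix $k\ge1$ and take $h_1=h$ and $h_2=h_{\lambda'}(\cdot-2k)-k$. Then $D(k+s)=h(k+s)-h(k-s)+s$. This is odd in $s$ and equals $k$ for large $s$. The set $X=\{k\pm s:s>0,\ D(k+s)<0\}$ is admissible and $\sum_XD=0$, so $\Delta(X)\ge0$ by \eqref{eq:lower}. On the other hand,
\[
\Delta(X)=2\sum_{\substack{s,s'>0\\ D(k+s)<0<D(k+s')}}\big(J(s-s')-J(s+s')\big)D(k+s)D(k+s'),
\]
which is negative unless $X$ is empty. Hence $1-g_2(k-1)=D(k+1)\ge0$. The second assertion is the first one applied to $\lambda'$.
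\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $a_i=\lambda_i-i$ and $b_i=\lambda_i'-i$ be the Frobenius coordinates of $\lambda$, where $i$ runs over the diagonal cells. Put $s_i=a_i+b_i+1$ and $r_i=a_i-b_i$. Frobenius' formula (see, e.g., \cite{BOO}) gives
\[
\frac{\dim\lambda}{N!}=\frac{\prod_{i<j}(a_i-a_j)(b_i-b_j)}{\prod_{i,j}(a_i+b_j+1)\prod_ia_i!\,b_i!}
=\prod_i\frac1{s_i\,a_i!\,b_i!}\prod_{i<j}\frac{(s_i-s_j)^2-(r_i-r_j)^2}{(s_i+s_j)^2-(r_i-r_j)^2}.
\]
For fixed $(s_i)$, the factors on the right are strictly decreasing in $|r_i|$ and in $|r_i-r_j|$, respectively. Replace each $r_i$ by its residue modulo $2$ in $\{0,1\}$. Since $s_i-s_{i+1}\ge2$, this produces the Frobenius coordinates of a partition of $N$. None of the numbers $|r_i|$ and $|r_i-r_j|$ increases, so by maximality none decreases.

After conjugating $\lambda$ if necessary, we therefore have $r_i\in\{0,1\}$ for all $i$. Then $\lambda\setminus\lambda'$ consists of the last cells of the rows with $r_i=1$. These rows have distinct lengths, because no two of the particles $a_i\ge0$ are adjacent by Lemma~\ref{lem:polar}.
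\end{proof}

\section{Distance to the limit shape}\label{sec:rigid}

\subsection{The problem without a size constraint}

For $t\in\mathbb R$ let $F_t(\lambda)=F(\lambda)-t|\lambda|$. Since $\dim\lambda\le\sqrt{|\lambda|!}$, we have $F(\lambda)\ge\frac12\log|\lambda|!$. Hence $F_t$ attains a minimum over all partitions. Define
\[
W(x):=\sum_{y<x}(1-\eta(y))\log(x-y)-\sum_{y>x}\eta(y)\log(y-x)-tx.
\]
If moving finitely many particles changes $\eta$ to $\eta+\zeta$, then by \eqref{eq:F} it changes $F_t$ by
\begin{equation}\label{eq:move}
\sum_x\zeta(x)W(x)-\sum_{x<y}\zeta(x)\zeta(y)\log(y-x).
\end{equation}
The next proof follows the classical treatment of Fekete points: we move one particle and apply the maximum principle.

\begin{lem}\label{lem:rigid}
Let $t=\log(R/2)$ and $\log R\le G\le\sqrt R$. If $F_t(\lambda)\le\min F_t+G$, then
\begin{enumerate}
\item $|W(x)-V(x)|\le CG$ for all integers $|x|\le R^3$;
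\item $\max(\lambda_1,\lambda_1')\le R+CGR^{1/3}$;
\item $\sup|h-\omega_R|\le CG\log R$ and $|\lambda|=R^2/4+O(GR\log R)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\frac12\log|\lambda|!-t|\lambda|\le F_t(\emptyset)+G=G$, which forces $|\lambda|\le R^2$. So $u=h-\omega_R$ is $1$-Lipschitz, is supported in $[-R^2,R^2]$, and has $\|u\|_1\le CR^2$. Put
\[
U(z)=\int u'(s)\log|z-s|\,ds.
\]
This function is continuous on the Riemann sphere. It is harmonic near $\infty$, and $U(\infty)=0$.

For the empty partition, $W(x)+tx$ equals $\log x!$ if $x\ge0$ and $-\log(-x-1)!$ if $x<0$. For $\lambda$ one subtracts $\sum_{y\ne x}(\eta(y)-\mathbf 1_{y<0})\log|x-y|$. Apply Stirling's formula and compare this sum with an integral. The result is
\begin{equation}\label{eq:WVU}
W(x)=V(s)+U(s)+O(\log R),\qquad |x|\le R^3,\quad s\in[x,x+1].
\end{equation}

Moving a particle $x$ to a hole $y$ gives $W(y)-W(x)+\log|x-y|\ge-G$. Hence there is a number $\kappa$ such that, within $[-R^3,R^3]$,
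\begin{equation}\label{eq:kappa}
W\le\kappa+CG\ \text{ on particles},\qquad W\ge\kappa-CG\ \text{ on holes}.
\end{equation}
The derivative $u'(s)=\rho_R(s)-\eta(\lfloor s\rfloor)$ is negative only if $\lfloor s\rfloor$ is a particle and $s>-R$. At such points $V\ge0$, so $U\le\kappa+CG$. Off the closure of this set, $U$ is subharmonic. Thus $U\le\kappa+CG$ everywhere. In the same way, $U\ge\kappa-CG$ everywhere. Evaluating at $\infty$ gives $|\kappa|\le CG$, and so $|U|\le CG$.

This proves (1). It also shows that $|V|\le CG$ at every particle to the right of $R$ and at every hole to the left of $-R$. By \eqref{eq:V}, $V$ is nondecreasing and $V(R+r)\ge cr^{3/2}R^{-1/2}$ for $0\le r\le R$. This gives (2).

For (3), let $\Phi(z)=\int u(s)(z-s)^{-1}ds$ in the upper half-plane. Its real part is $U$, so $|\Phi'(s+iy)|\le CG/y$. Also $|\Phi(s+iR^2)|\le C$. Integrating in $y$ gives $|\Phi(s+i)|\le CG\log R$. Now $-\pi^{-1}\operatorname{Im}\Phi(s+i)$ is the Poisson integral of $u$ at $s+i$. It differs from $u(s)$ by $O(\log R)$, because $|u(s)-u(s')|\le\min(|s-s'|,2R^2)$. This bounds $u$. The estimate on $|\lambda|=R^2/4+\int u$ then follows from (2).
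\end{proof}

\subsection{Restoring the constraint}

Define
\[
\widehat m(n):=\sup_t\,(tn+\min F_t),\qquad \delta(n):=m(n)-\widehat m(n).
\]
The function $\widehat m$ is convex, and $\delta\ge0$. From here until the end of Section~\ref{sec:convex}, we write
\[
R=2\sqrt N,\qquad E=(\log N)^9,\qquad \rho=\rho_R.
\]

\begin{prop}\label{prop:rigid}
We have $\delta(N)\le E$ and $|\widehat m(N+1)-\widehat m(N)-\frac12\log N|\le E/R$. Every maximizer of size $N$ satisfies
\[
\sup|h-\omega_R|\le E,\qquad\max(\lambda_1,\lambda_1')\le R+ER^{1/3}.
\]
\end{prop}

\begin{proof}
Put $\ell=\log N$, $R_\pm=R\pm\ell^3$ and $t_\pm=\log(R_\pm/2)$. By Lemma~\ref{lem:rigid} with $G=\ell$, a minimizer of $F_{t_\pm}$ has size $n_\pm=N\pm(\frac12+o(1))R\ell^3$. The number $t_\pm$ is a supporting slope of $\widehat m$ at $n_\pm$. Hence $t_-\le\widehat m(N+1)-\widehat m(N)\le t_+$, which proves the second claim.

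Let $t=t_-$ and let $\mu$ minimize $F_t$. We add $w=N-|\mu|$ cells to $\mu$ by moving $k=\lfloor w/R\rfloor$ particles. Put $b=\lceil R+\ell^2R^{1/3}\rceil$, so that all sites beyond $b$ are holes. Put $z=b+k-w/k$, which is $o(R)$. Let $x_1,\dots,x_k$ be the first $k$ particles in $[z,\infty)$. Since $k$ is of order $\ell^3$, Lemma~\ref{lem:rigid}(3) gives $x_j-z\le Ck$. Set $y_j=b+j$ for $j<k$, and
\[
y_k=b+\frac{k(k+1)}2+\sum_{j=1}^k(x_j-z).
\]
Then $y_k$ is an integer in $[b+k,b+Ck^2]$, and $\sum_j(y_j-x_j)=w$. Moving each $x_j$ to $y_j$ therefore produces a partition of $N$.

By Lemma~\ref{lem:rigid}(1) and \eqref{eq:V}, we have $|W|\le C\ell^3$ at all the sites involved. So \eqref{eq:move} is at most $Ck\ell^3+Ck^2\ell\le C\ell^7$, and
\[
m(N)-tN\le\min F_t+C\ell^7.
\]
This bounds $\delta(N)$. It also lets us apply Lemma~\ref{lem:rigid} to any maximizer, with radius $R_-$ and $G=C\ell^7$. The remaining claims follow.
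\end{proof}

We record a consequence. For a maximizer of size $N$, an integer $q\ge1$ and an interval of integers $I$,
\begin{equation}\label{eq:gq}
g_q(x)=\int_x^{x+q}\rho+O(E),\qquad\sum_{x\in I}g_q(x)=\sum_{x\in I}\int_x^{x+q}\rho+O(qE).
\end{equation}
The second estimate holds because the errors in the first one telescope.

\section{Changing the size}\label{sec:size}

The goal of this section is the following estimate.

\begin{prop}\label{prop:lip}
Let $\Lambda=E^{15}/R$. Then $\delta(n)\ge\delta(N)-\Lambda|n-N|$ for all $n\ge0$.
\end{prop}

\subsection{Defects of the staircase}

Fix a maximizer of size $N$. Call $x$ a \emph{defect} if $g_2(x)=0$, and let $\nu(I)$ be the number of defects in $I$. By Lemma~\ref{lem:polar}, all defects lie in $[-1,\infty)$, and on $[0,\infty)$ their indicator function is $1-g_2$. So \eqref{eq:gq} gives, for $0\le a\le b$ and $s\ge0$,
\begin{equation}\label{eq:nu}
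\nu([a,b])=\int_a^b(1-2\rho)+O(E),\qquad\frac{2\min(s,R)}{\pi R}\le1-2\rho(s)\le\frac sR.
\end{equation}
This estimate still allows the defects to come in tight clusters. We show that they do not all do so.

\begin{lem}\label{lem:isolated}
Let $k=\lfloor\sqrt R/E^4\rfloor$ and $r=E^3\sqrt R$. Some defect in $[k,r]$ is at distance at least $k/2$ from all other defects.
\end{lem}

\begin{proof}
Put $q=2k+1$ and $D=g_q-k$. Note that $qr/R\le3/E$. By \eqref{eq:gq},
\begin{equation}\label{eq:Dbound}
|D(y)|\le CE+Cq\min(|y|,R)/R.
\end{equation}
Again by \eqref{eq:gq}, there is an integer $L\le CqE$ such that $D$ sums to at least $L/4$ over any $L$ consecutive integers in $[-3r,3r]$. In particular, we can choose $z_1\in[-2r,-r]$ and $z_2\in[r,2r]$ at which $D>0$. The set $X=\{x\in[z_1,z_2]:D(x)<0\}$ is then admissible. Let $w=\sum_X|D|$.

For every $x\in X$ we have $\sum_{y:D(y)>0}J(x-y)D(y)\ge1/(4L)$. The positive terms of $\Delta(X)$ come from pairs with $x\in X$ and $y\notin[z_1,z_2]$. For such pairs, \eqref{eq:Dbound} gives $|D(x)|\le CE$ and $|D(y)|\le CE+Cq\min(|x-y|,R)/R$. Therefore
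\[
\Delta(X)\le-\frac w{4L}+\frac{Cwq\log R}R+CE^2\log R\le-\frac w{8L}+CE^2\log R.
\]
On the other hand, \eqref{eq:lower} and the convexity of $\widehat m$ give $\Delta(X)\ge-2\delta(N)\ge-2E$. It follows that $|X|\le w\le CkE^4$.

Next, for $x\ge0$,
\[
2D(x)=\eta(x)+\eta(x+2k)-\nu([x,x+2k-1]).
\]
Suppose that a defect $y\in[k,r]$ has another defect at distance less than $k/2$. Then every hole in $[y-k,y-k/2]$ belongs to $X$. By Lemma~\ref{lem:polar} there are at least $k/5$ such holes. By \eqref{eq:nu}, each hole arises from at most $CE$ defects $y$. Hence there are at most $CE^5$ such defects $y$. But $\nu([k,r])\ge cE^6$ by \eqref{eq:nu}.
\end{proof}

\begin{lem}\label{lem:concave}
For every $s\in[1,R/100]$ there is an integer $w\in[s/E^3,s]$ such that
\[
m(N+w)+m(N-w)-2m(N)\le E^{10}w/R.
\]
\end{lem}

\begin{proof}
Take $D=g_2-1$, and let $X$ be an admissible set of $w$ defects. By \eqref{eq:lower} and Lemma~\ref{lem:exchange}, it suffices to bound
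\begin{equation}\label{eq:cut}
\sum_{x\in X}\ \sum_{\text{defects }y\notin X}J(x-y).
\end{equation}
We group the pairs by $d\le|x-y|<2d$, where $d$ is a power of $2$.

If $s\le E^3$, let $X$ consist of the defect from Lemma~\ref{lem:isolated}. With $k$ and $r$ as in that lemma, \eqref{eq:nu} bounds \eqref{eq:cut} by
\[
C\sum_{d\ge k/4}\frac1{d^2}\min\Big(\frac{d(r+d)}R+E,\ d\Big)\le C\Big(\frac r{kR}+\frac{\log R}R+\frac E{k^2}\Big)\le\frac{CE^9}R.
\]

If $s>E^3$, put $r=\sqrt{sR}/2$ instead, so that $r\ge5s$. By \eqref{eq:nu}, there are at most $s/2+CE$ defects up to $2r$, and at least $s/20$ defects up to $r$. So $[r,2r]$ contains a gap of at least $r/s=R/(4r)$ consecutive sites without a defect. Let $X$ be the set of all defects to the left of this gap. Then $s/20\le w\le s$.

Only scales $d\ge cR/r$ contribute to \eqref{eq:cut}. At such a scale, \eqref{eq:nu} leaves at most $CE\min(d,r)r/R$ choices for $x$, and at most $C\min(Ed(d+r)/R,\,d)$ choices for $y$. Thus each scale $d\le R$ contributes at most $CE^2r^2/R^2$. The same bound holds for all larger scales together. The total is at most $CE^2(\log R)s/R\le E^3w/R$.
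\end{proof}

\subsection{Proofs of Proposition~\ref{prop:lip} and Theorem~\ref{thm:ratio}}

\begin{proof}[Proof of Proposition~\ref{prop:lip}]
Let $S=\lfloor R/200\rfloor$, $K=E^{14}/R$ and $\psi(s)=Ks\log(R/s)$, with $\psi(0)=0$. Fix a sign, and let $s$ minimize $\delta(N\pm s)+\psi(s)$ over the integers in $[0,2S]$. On $[S,2S]$ we have $\psi\ge KS>E\ge\delta(N)$, so $s<S$.

Suppose that $s\ge1$, and put $n=N\pm s$. Replacing $N$ by $n$ changes $E$ and $R$ by factors $1+o(1)$. So Lemma~\ref{lem:concave} and the convexity of $\widehat m$ give an integer $w\in[s/(2E^3),s]$ with
\[
\delta(n+w)+\delta(n-w)-2\delta(n)\le2E^{10}w/R.
\]
Since $\psi''\le-K/(2s)$ on $(0,2s]$,
\[
\psi(s+w)+\psi(s-w)-2\psi(s)\le-\frac{Kw^2}{2s}\le-\frac{E^{11}w}{4R}.
\]
The sum of these two second differences is negative, which contradicts the choice of $s$.

Hence the minimum is attained at $0$. As $\psi(s)\le\Lambda s$ for $s\ge1$, this proves the claim for $|n-N|\le2S$. For other $n$ it holds because $\Lambda|n-N|\ge E\ge\delta(N)$.
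\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Proposition~\ref{prop:lip}, applied at $N$ and at $N+1$, gives $\delta(N+1)-\delta(N)=O(\Lambda)$. By Proposition~\ref{prop:rigid}, it follows that $m(N+1)-m(N)=\frac12\log N+O(\Lambda)$. Therefore
\[
d_{N+1}/d_N=(N+1)e^{m(N)-m(N+1)}=\sqrt N+O(E^{15}).\qedhere
\]
\end{proof}

\section{Convexity}\label{sec:convex}

\subsection{Undoing inversions}

Fix a maximizer of size $N$ and integers $1\le p<q$. Put
\[
D=g_q-p,\qquad a=|D|,\qquad P=\{D>0\},\qquad M=\{D<0\}.
\]
We have $D=q-p$ far to the left and $D=-p$ far to the right. The $(q,p)$-inversions are the pairs $(x,y)\in M\times P$ with $x<y$, so there are finitely many. For each of them define
\begin{equation}\label{eq:Gamma}
\begin{split}
\Gamma(x,y):=2J(y-x)&+\sum_{z\in P,\ z<x}a(z)\big(J(x-z)-J(y-z)\big)\\
&+\sum_{z\in M,\ z>y}a(z)\big(J(z-y)-J(z-x)\big).
\end{split}
\end{equation}
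Every term here is positive.

\begin{lem}\label{lem:key}
If there is a $(q,p)$-inversion, then there is one with $\Gamma(x,y)\le4\Lambda$.
\end{lem}

\begin{proof}
Write $\sum^*$ for a sum over inversions, and let $I=\sum^*a(x)a(y)>0$. Define
\[
\xi(x)=\sum_{y\in P,\ y>x}a(y)\quad(x\in M),\qquad\xi(y)=\sum_{x\in M,\ x<y}a(x)\quad(y\in P).
\]
The function $\xi$ has finite support and is constant on runs. Hence, for $j\ge1$, the sets $M_j=M\cap\{\xi\ge j\}$ and $P_j=P\cap\{\xi\ge j\}$ are admissible. We estimate
\[
T:=\sum_{j\ge1}\big(\Delta(M_j)+\Delta(P_j)\big)
\]
from both sides.

By \eqref{eq:lower}, Proposition~\ref{prop:lip} and the convexity of $\widehat m$, every admissible $X$ satisfies $\Delta(X)\ge-2\Lambda\sum_Xa$. Since $\sum_Ma\xi=\sum_Pa\xi=I$, we get $T\ge-4\Lambda I$.

Now expand $T$ using Lemma~\ref{lem:exchange}. An unordered pair $\{z,z'\}$ contributes $J(z-z')a(z)a(z')$ times a coefficient. The coefficient is $|\xi(z)-\xi(z')|$ if $D(z)$ and $D(z')$ have the same sign, and it is $-\xi(z)-\xi(z')$ if they have opposite signs. There are three kinds of pairs.

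For a pair of equal signs, the coefficient is the sum of $a$ over the points of the other sign lying between the two. So these pairs contribute
\[
{\sum}^*a(x)a(y)\Big(\sum_{z\in P,\ z<x}a(z)J(y-z)+\sum_{z\in M,\ z>y}a(z)J(z-x)\Big).
\]
Next consider the pairs whose left point is in $P$ and whose right point is in $M$. Substituting the definition of $\xi$, we see that they contribute
\[
-{\sum}^*a(x)a(y)\Big(\sum_{z\in P,\ z<x}a(z)J(x-z)+\sum_{z\in M,\ z>y}a(z)J(z-y)\Big).
\]
The remaining pairs are the inversions themselves, and their coefficients are at most $-2$.

Altogether $T\le-\sum^*a(x)a(y)\Gamma(x,y)$. Comparing the two bounds, a weighted average of $\Gamma$ is at most $4\Lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:convex}}

By Lemma~\ref{lem:criterion}, it is enough to rule out inversions. If $g_q(z+1)>g_q(z)$ for some $z$, then $\lambda$ has a hook of length $q$. So, by Proposition~\ref{prop:rigid}, inversions can only occur for $q\le3R$.

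Suppose that there is a $(q,p)$-inversion, and take $q$ as large as possible. Let $(x,y)$ be given by Lemma~\ref{lem:key}, and put
\[
\ell=y-x,\qquad L=\tfrac14\Lambda^{-1/2}.
\]
We will contradict the bound $\Gamma(x,y)\le4\Lambda$.

\medskip
\noindent{\bf Step 1: Both $\ell$ and $q$ exceed $L$.}
The first term of \eqref{eq:Gamma} gives $2\ell^{-2}\le4\Lambda$, so $\ell>L$. By \eqref{eq:J}, a point of $P$ in $[x-L,x)$ would then contribute at least $\frac34L^{-2}=12\Lambda$ to $\Gamma(x,y)$. So there is no such point. Likewise, there is no point of $M$ in $(y,y+L]$. If $q\le L$, it follows that
\[
g_{2q}(x-q)-2p=D(x-q)+D(x)<0<D(y)+D(y+q)=g_{2q}(y)-2p.
\]
This is a $(2q,2p)$-inversion, contrary to the choice of $q$.

\medskip
\noindent{\bf Step 2: Both $\ell$ and $q$ are at most $R^{0.6}$.}
There is a hole in $[x,x+q)$ and a particle in $[y,y+q)$. By Proposition~\ref{prop:rigid},
\begin{equation}\label{eq:where}
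-R-ER^{1/3}-q\le x<y\le R+ER^{1/3}.
\end{equation}
We have $D=q-p$ on $[-6R,-5R]$ and $D=-p$ on $[5R,6R]$. By \eqref{eq:J}, these two intervals together contribute at least $cq\ell/R^2$ to $\Gamma(x,y)$. Hence $q\ell\le CE^{15}R$, and the claim follows from Step 1.

\medskip
\noindent{\bf Step 3: Using the curvature of the limit shape.}
Let $r=\lfloor R^{0.9}\rfloor$, $I_-=[x-2r,x-r)$ and $I_+=[x+r,x+2r)$. By \eqref{eq:gq},
\[
\sum_{I_-}D-\sum_{I_+}D=\sum_{z\in I_-}\int_z^{z+q}\big(\rho(s)-\rho(s+3r)\big)ds+O(qE).
\]
Each interval $[s,s+3r]$ occurring here contains $[x-r/2,x+r/2]$. By \eqref{eq:where} and Step 2, it therefore meets $[-R,R]$ in an interval of length at least $r/4$. Since $\rho'\le-1/(\pi R)$ on $(-R,R)$, the right side is at least $cqr^2/R$.

Thus $a$ sums to at least $cqr^2/R$ over $(P\cap I_-)\cup(M\cap I_+)$. By \eqref{eq:J}, each point $z$ of this set contributes at least $ca(z)\ell/r^3$ to \eqref{eq:Gamma}. Therefore
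\[
\Gamma(x,y)\ge\frac{cq\ell}{Rr}\ge\frac{cL^2}{R^{1.9}}\ge\frac c{E^{15}R^{0.9}}.
\]
For large $N$ this exceeds $4\Lambda=4E^{15}/R$, which is the desired contradiction. \qed

\medskip

Call an interval of integers \emph{balanced} if any two of its subintervals of equal length contain the same number of particles, up to one. Balanced words are the finite pieces of digital straight lines. The boundary of a maximizer has about $4\sqrt N$ steps, so the following bound is nontrivial for $r=o(N^{1/6})$.

\begin{cor}\label{cor:balanced}
For every maximizer of size $N\ge N_0$ and every $r\ge1$, at most $r^3$ intervals of $r$ consecutive integers are unbalanced.
\end{cor}

\begin{proof}
An unbalanced interval contains points $x,y$ with $g_q(x)>p>g_q(y)$ for some $1\le p<q\le r$. Since there are no inversions, it contains the last integer at which $g_q>p$. There are at most $r^2$ such integers, and each lies in $r$ intervals.
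\end{proof}

\section{Finding the maximizers}\label{sec:alg}

In this section we consider all partitions with at most $N$ rows and $N$ columns. They correspond to the functions $h$ on the integers in $[-N,N]$ with $h(-N)=N$, $h(N)=0$ and steps in $\{0,-1\}$. A \emph{prefix of level $z$} is the restriction $\alpha$ of such a function to $[-N,z]$. Its \emph{height} is $\alpha(z)$, its \emph{area} is $\sum_{-N\le x\le z}(\alpha-h_\emptyset)(x)$, and its \emph{field} is the function
\[
y\longmapsto\sum_{-N\le x<z}J(y-x)\alpha(x),\qquad y\ge z+1.
\]

\subsection{Compressing prefixes}

The following lemma is a multipole expansion in the sense of Greengard--Rokhlin \cite{GR}.

\begin{lem}\label{lem:label}
One can assign to each prefix of level $z$ a label of $O(\log^3N)$ bits, computable in time polynomial in $N$, with the following property. Two prefixes with the same label have the same height and area, and their fields differ by at most $N^{-20}$ at every point.
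\end{lem}

\begin{proof}
For $0\le k\le\log_2(2N)$ let $B_k=\{x\ge-N:2^k\le z-x<2^{k+1}\}$. For $x\in B_k$ put $\tau_x=2^{-k}(z-x)-\frac32$, so that $|\tau_x|\le\frac12$. Let $K=\lceil30\log_2N\rceil$. The label consists of the height, the area, and the integers
\[
\Big\lfloor N^{25}\sum_{x\in B_k}\alpha(x)\tau_x^j\Big\rfloor,\qquad0\le k\le\log_2(2N),\quad0\le j\le K.
\]
For $y\ge z+1$, the function $\tau\mapsto J(y-z+2^k(\frac32+\tau))$ is analytic on the closed unit disc, where it is bounded by $J(3/2)<1$. Its Taylor coefficients are therefore at most $1$ in absolute value. Its value at $\tau_x$ is $J(y-x)$. Expanding to order $K$, we see that the two fields differ by at most $C(\log N)^2N^{-25}+2N^2\,2^{-K}$.
\end{proof}

We now build a directed graph, level by level. Its vertices of level $z$ are prefixes of level $z$, at most one for each label. The root is the only prefix of level $-N$. For each vertex $\alpha$ and each one-step extension $\alpha^+$ of it, draw an edge from $\alpha$ to the vertex of the next level that has the label of $\alpha^+$. If there is no such vertex yet, use $\alpha^+$ itself. Give this edge the weight $F^\circ(\alpha^+)-F^\circ(\alpha)$. Here $F^\circ(\alpha)$ is the energy of the \emph{canonical completion} of $\alpha$, which descends to $0$ as fast as possible and then stays there. The graph has at most $\exp(C\log^3N)$ edges.

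The steps available to a prefix depend only on its level and height. So walks from the root to level $z$ are in bijection with prefixes of level $z$. By induction on $z$, a prefix has the same height and area as the vertex to which it leads, and their fields differ by at most $(z+N)N^{-20}$.

Suppose that $D$ is the difference of two paths whose walks meet at level $z$. It follows that
\begin{equation}\label{eq:meet}
D(z)=0,\qquad\sum_{x<z}D(x)=0,\qquad|\langle D\mathbf 1_{x<z},b\rangle|\le N^{-16}
\end{equation}
for every function $b$ supported in $(z,N]$ with $|b|\le N$.

\begin{lem}\label{lem:weight}
The total weight of the walk of $\lambda$ differs from $F(\lambda)$ by at most $2N^{-15}$.
\end{lem}

\begin{proof}
Let $\alpha$ and $\alpha^+$ be the prefixes of $\lambda$ of levels $z$ and $z+1$. Let $\bar\alpha$ be the vertex to which $\alpha$ leads, and let $\bar\alpha^+$ be its extension by the same step. The prefix $\bar\alpha$ also leads to this vertex. Exchange the canonical completions of $\alpha$ and $\bar\alpha^+$ to the left of $z$. This produces the canonical completions of $\bar\alpha$ and $\alpha^+$. By Lemma~\ref{lem:exchange} and \eqref{eq:meet}, the weight of the edge is therefore within $N^{-16}$ of $F^\circ(\alpha^+)-F^\circ(\alpha)$. Now sum over $z$, noting that $F^\circ=0$ at the root.
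\end{proof}

\subsection{Near-optimal walks}

Call a vertex \emph{terminal} if it has level $N$ and area $N$. Delete the vertices from which no terminal vertex can be reached. For each remaining vertex $v$, let $H(v)$ be the least weight of a walk from $v$ to a terminal vertex. The \emph{slack} of an edge from $v$ to $v'$ is its weight plus $H(v')-H(v)$. Slacks are nonnegative. Along a walk from the root to a terminal vertex, they sum to the weight of the walk minus $H(\mathrm{root})$.

Delete all edges of slack greater than $\log(1+N^{-14})$. A walk from the root to a terminal vertex in the remaining graph will be called \emph{good}. By Lemma~\ref{lem:weight}, the walk of a maximizer has total slack at most $4N^{-15}$, so it is good. Conversely, every good walk corresponds to a partition of $N$ with
\begin{equation}\label{eq:good}
F(\lambda)\le m(N)+N^{-12}.
\end{equation}

\begin{lem}\label{lem:bubbles}
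Suppose that two good walks meet at levels $z_0<\dots<z_k$, and differ between $z_{i-1}$ and $z_i$ for every $i$. Then $k\le C\log^2N$.
\end{lem}

\begin{proof}
Let $D$ be the difference of the two paths, and let $D_i$ be its restriction to $(z_{i-1},z_i)$. By \eqref{eq:meet}, the positive and negative parts $D_i^\pm$ have the same sum $w_i\ge1$. Also $\sum_iw_i\le N$. Three applications of \eqref{eq:meet} give
\begin{equation}\label{eq:decouple}
\langle D_i,D-D_i\rangle=\langle D\mathbf 1_{x<z_{i-1}},D_i\rangle+\langle D\mathbf 1_{x<z_i}-D\mathbf 1_{x<z_{i-1}},D\mathbf 1_{x>z_i}\rangle\le3N^{-16}.
\end{equation}

For some power of two $\ell\le2N$, at least $ck/\log N$ indices satisfy $\ell\le z_i-z_{i-1}<2\ell$. Keep every ninth of them, and renumber the corresponding pieces as $D_1,\dots,D_{k'}$. The supports of $D_i$ and $D_j$ are then at distance at least $8\ell|i-j|$. It suffices to show that $2^{k'}\le N+1$.

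If this fails, two different subsets of indices have the same sum of the $w_i$. So there is a nonzero vector $\varepsilon\in\{0,\pm1\}^{k'}$ with $\sum_i\varepsilon_iw_i=0$. Put
\[
X=\bigcup_i\{\varepsilon_iD_i>0\},\qquad X'=\bigcup_i\{\varepsilon_iD_i<0\}.
\]
Both sets are admissible, and both exchanges preserve the sizes. By \eqref{eq:good},
\[
\Delta(X)+\Delta(X')\ge-4N^{-12}.
\]
On the other hand, Lemma~\ref{lem:exchange} gives
\[
\Delta(X)+\Delta(X')\le\sum_i\big(\langle D_i,D-D_i\rangle-2\langle D_i^+,D_i^-\rangle\big)+2\sum_{i\ne j}w_iw_jJ(8\ell(i-j)),
\]
where the sums run over the support of $\varepsilon$. By \eqref{eq:J}, we have $\langle D_i^+,D_i^-\rangle\ge w_i^2/(4\ell^2)$ and
\[
\sum_{i\ne j}w_iw_jJ(8\ell(i-j))\le\frac{\pi^2}{96\ell^2}\sum_iw_i^2\le\frac1{9\ell^2}\sum_iw_i^2.
\]
Together with \eqref{eq:decouple}, this gives $\Delta(X)+\Delta(X')\le-1/(4\ell^2)\le-1/(16N^2)$, a contradiction.
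\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

We first count the good walks. Given one, set $z_0=-N$. Let $z_i$ be the least level such that the part of the walk from level $z_{i-1}$ to level $z_i$ is not the only walk between its endpoints in the remaining graph. Stop at $z_k$ when there is no further such level.

Replacing each of these $k$ parts by an alternative produces a second good walk. So $k\le C\log^2N$ by Lemma~\ref{lem:bubbles}. By the minimality of the $z_i$, the original walk is determined by its terminal vertex and its edges entering levels $z_1,\dots,z_k$. Hence there are at most $\exp(C\log^5N)$ good walks.

The algorithm builds the graph, computes $H$ by backward induction, and performs the deletions. The exponential of each edge weight is a ratio of hook products with polynomially many digits, so all these steps can be carried out exactly in rational arithmetic. Every remaining nonterminal vertex has an outgoing edge of zero slack. A depth-first search therefore meets no dead ends, and lists all good walks in time $\exp(C\log^5N)$. Finally, the algorithm evaluates the hook length formula on each listed partition and keeps those of largest dimension. Every maximizer is on the list, so the output is correct. The finitely many small $N$ are handled by exhaustive search. \qed

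\end{document}
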